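\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OV}{\mathrm{OV}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\free}{\operatorname{free}}
\newcommand{\Plant}{\mathsf{Plant}}
\newcommand{\Erase}{\mathsf{Erase}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\yes}{\textsc{yes}}
\newcommand{\no}{\textsc{no}}

\title{Planted Witnesses and the Quantum Query Complexity of\\ Boolean Matrix Product Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boolean Matrix Product Verification (BMPV) asks whether three $n\times n$ Boolean matrices satisfy $AB=C$. Its quantum query complexity has been open since 2006. The best known bounds are $\Omega(n^{5/4})$ and $\widetilde O(n^{17/12})$.

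We raise the lower bound to $n^{4/3-o(1)}$. The same bound holds for Orthogonal Vectors in dimension $n$, and for telling graphs of diameter two from graphs of diameter three. A gap remains for square matrices. For products of $n\times d$ and $d\times n$ matrices with $d\ge n^{3/2}$ we settle the complexity: nested Grover search, with its $O(n\sqrt d)$ queries, is optimal up to a factor $n^{o(1)}$.

The construction resembles the way in which K\"uhnemann, Polak and Rosen plant orthogonal vectors: small parts of a planted object should keep the distribution they have without planting. We prove an approximate analogue for the coordinate that \emph{witnesses} that two vectors are not orthogonal.
\end{abstract}

\section{Introduction}

Checking an answer is often cheaper than finding it, and matrix multiplication is the standard example. Computing the product of two $n\times n$ matrices requires reading a constant fraction of their entries, even on a quantum computer. Buhrman and \v Spalek~\cite{BS06} showed that a quantum computer can \emph{verify} a product over a field after only $O(n^{5/3})$ queries. That bound is now known to be optimal (see~\cite{Senge26} and the reference given there).

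Over the Boolean semiring the problem is less well understood. A Boolean product forgets how many terms contributed to an entry. A hard instance therefore needs many entries that are supported by very few terms, and it must hide where these terms are. Random matrices with independent entries do this only while they are sparse, and sparse rows are cheap to read.

Hiding a combinatorial object inside a random instance is also the task of \emph{planting} in average-case complexity. In this paper we use a form of planting to prove quantum lower bounds.

\subsection{The Boolean Matrix Product Verification Problem}

In BMPV we are given $A\in\{0,1\}^{n\times d}$, $B\in\{0,1\}^{d\times n}$ and $C\in\{0,1\}^{n\times n}$. We must decide whether $C[i,j]=\bigvee_z A[i,z]\wedge B[z,j]$ for all $i,j$. A query returns one matrix entry, and $Q(f)$ denotes the bounded-error quantum query complexity of $f$.

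We work with the case in which $C$ is the all-ones matrix, which is the Orthogonal Vectors problem $\OV_{n,d}$. Its input consists of two matrices $U,W\in\{0,1\}^{n\times d}$. A column $z$ is a \emph{witness} for a pair of rows $(u,w)$ if $U[u,z]=W[w,z]=1$. A pair without a witness is \emph{orthogonal}, and the input is a \yes-instance if it has such a pair.

\paragraph{Upper bounds.}
One Grover search over the $n^2$ entries of $C$, with a second search over the $d$ columns inside it, solves BMPV with $O(n\sqrt d)$ queries~\cite{BS06,HMW03}. For $d=n$ this was the best bound for twenty years, until Gilani, Le Gall and Zhou~\cite{GLZ26} obtained $\widetilde O(n^{17/12})$. They also showed that BMPV and Orthogonal Vectors are equivalent problems in this model.

\paragraph{Lower bounds.}
For $d=n$, Childs, Kimmel and Kothari~\cite{CKK12} proved the lower bound $\widetilde\Omega(n^{19/18})$. Gilani, Le Gall and Zhou~\cite{GLZ26} improved it to $\Omega(n^{5/4})$, and theirs is the closest earlier work. Checking only the \emph{zeros} of $C$ amounts to triangle detection. That problem needs $\Omega(n^{13/12})$ queries~\cite{CGZ26} and can be solved with $\widetilde O(n^{5/4})$~\cite{LeGall14}. Any polynomially larger lower bound must therefore come from the ones of $C$, and so from the following question:
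\begin{center}
\emph{How many witnesses can be hidden in a single column?}
\end{center}

\subsection{Our results}

Our main result is Theorem~\ref{thm:main}. It says that for every fixed $\varepsilon>0$ and $d\ge4\lceil\log_2 n\rceil$,
\[
Q(\OV_{n,d})=\Omega\bigl(\sqrt{nd}\cdot t^{1/2-\varepsilon}\bigr),\qquad\text{where } t=\min\{n,d^{2/3}\}.
\]

\paragraph{Square matrices.}
For $d=n$ we get $n^{4/3-o(1)}$ for both Orthogonal Vectors and BMPV. So the exponent is not $5/4$. We do not determine it: it now lies between $4/3$ and $17/12$.

\paragraph{Long vectors.}
For $d\ge n^{3/2}$ we get $n^{1-o(1)}\sqrt d$, which matches the upper bound. In this range, sharing rows among the $n^2$ searches saves at most a subpolynomial factor.

\paragraph{Diameter.}
By a standard reduction, deciding whether an $n$-vertex graph has diameter two or three takes $n^{4/3-o(1)}$ queries to its adjacency matrix.

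\subsection{Technical overview}

We first treat $h$ vectors of dimension $d\approx h^{3/2}$, and aim for the bound $h\sqrt d$. Putting $n^{1/3}$ such instances with $h=n^{2/3}$ side by side then gives $n^{4/3}$. In this overview we ignore factors $h^{o(1)}$.

\paragraph{Packing witnesses.}
We want about $h^2$ pairs to have one witness each, at an unknown column. A column must then serve $m=h^2/d\approx\sqrt h$ pairs. But a column with $m$ ones in each matrix is a witness for $m^2$ pairs. So we fix a dense graph of \emph{candidate} pairs, give all other pairs public witnesses, and let each column be an induced matching in the candidate graph. Dense graphs with large induced matchings go back to Ruzsa and Szemer\'edi~\cite{RS78} (see also~\cite{AMS12}). Like theirs, our matchings come from Behrend's sphere~\cite{Behrend46}.

\paragraph{Planting a witness.}
To turn a \yes-instance into a \no-instance, we plant a witness for its orthogonal pair in a random empty column. Beame and Machmouchi~\cite{BM12} use a similar move for surjectivity. The new column must resemble the others, so it also serves $m-1$ further pairs, and their old witnesses have to be removed. These side effects are the difficulty. If the graph were split into fixed induced matchings, the orthogonal pair would determine the further pairs, and an algorithm could watch their witnesses.

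K\"uhnemann, Polak and Rosen~\cite{KPR25} face a comparable problem when they plant orthogonal vectors. Their answer is to require that every proper part of the planted solution has the same marginal as in the model distribution. They then pass from planted to unplanted instances by resampling one part. Our requirement is similar. We need a random induced matching such that, \emph{given one of its edges, every other row and every other edge is hardly more likely to occur than before}.

We get it from symmetry. The candidates are the pairs with inner product $1$ over a prime field. A sphere of small integer vectors gives one induced matching of size about $\sqrt h$. Its images under the general linear group have the required independence (Section~\ref{sec:independence}).

\paragraph{Counting the changes.}
Planting and its reverse change three kinds of entries. For each kind, we multiply the probability that planting changes a given entry by the probability that the reverse step does. The independence makes all three products at most about $1/(h^2d)$, and the adversary method turns this into the lower bound (Section~\ref{sec:adversary}).

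\subsection{Open problems}

\paragraph{The exponent for square matrices.}
Our three estimates coincide at $m=\sqrt h$, so larger matchings alone would not improve the proof. We use only nonnegative adversary weights. The distribution of~\cite{KPR25} comes from an inclusion--exclusion identity, which may be a source of useful negative ones.

\paragraph{The threshold for Grover search.}
Is there a polynomially faster algorithm whenever $d\le n^{3/2-\varepsilon}$? If so, our range of optimality cannot be extended.

\section{The model distribution}
\label{sec:model}

Fix an integer $D\ge3$. Let $q$ be a prime that is sufficiently large in terms of $D$, and let $h=q^D$. The rows of $U$ and the rows of $W$ are both indexed by $\F_q^D$. The set of \emph{candidates} is
\[
H=\{(u,w)\in\F_q^D\times\F_q^D:\ip uw=1\}.
\]
The \emph{endpoints} of $(u,w)$ are row $u$ of $U$ and row $w$ of $W$. Since $|H|=(q^D-1)q^{D-1}$, we have $h^2/(2q)\le|H|\le h^2/q$.

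\begin{lemma}\label{lem:sphere}
There are a constant $c_D\in(0,1]$, depending only on $D$, and a set $P\subseteq H$ of size $m$, where $c_Dq^{D/2-1}\le m\le\sqrt h$, such that any two distinct $(u,w),(u',w')\in P$ satisfy
\[
\ip u{w'}=\ip{u'}w\notin\{1,-1\}.
\]
\end{lemma}

\begin{proof}
Let $L=\lfloor\sqrt{q/(2D)}\rfloor$. The integer vectors in $\{1,\dots,L\}^D$ have squared lengths between $1$ and $DL^2\le q/2$. Some squared length $\rho$ is therefore shared by a set $S$ of at least $L^{D-2}/D=\Omega(q^{D/2-1})$ of them. Also $|S|\le L^D\le\sqrt h$. Reduce modulo $q$ and put $P=\{(s,\rho^{-1}s):s\in S\}\subseteq H$.

Let $s,s'\in S$ be distinct. Over the integers we have $0<s\cdot s'<\rho$, because all entries are positive and $2\rho-2\,s\cdot s'=\|s-s'\|^2>0$. As $\rho\le q/2$, neither $s\cdot s'-\rho$ nor $s\cdot s'+\rho$ is divisible by $q$. Both inner products in the statement equal $\rho^{-1}(s\cdot s')$, which is thus not $\pm1$.
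\end{proof}

The group $G=\GL_D(\F_q)$ acts on pairs by $g(u,w)=(gu,(g^\top)^{-1}w)$. This preserves all inner products between left and right endpoints, so every image $gP$ has the property in Lemma~\ref{lem:sphere}. In particular, $gP$ is an \emph{induced matching}: its pairs have distinct endpoints, and it contains every candidate whose two endpoints both occur in it.

\begin{lemma}\label{lem:transitive}
Let $k\ge1$ and $c\in\F_q\setminus\{0\}$. Then $\GL_k(\F_q)$ acts transitively on the $(q^k-1)q^{k-1}$ pairs $(u,w)\in\F_q^k\times\F_q^k$ with $\ip uw=c$.
\end{lemma}

\begin{proof}
Since $u\notin w^\perp$, the vector $u$ followed by a basis of $w^\perp$ forms the columns of an invertible matrix $g$. If $\mathbf e_1$ is the first unit vector, then $g\mathbf e_1=u$ and $g^\top w=c\,\mathbf e_1$. Hence $g(\mathbf e_1,c\,\mathbf e_1)=(u,w)$.
\end{proof}

It follows that each candidate lies in $gP$ for exactly a fraction $\kappa=m/|H|$ of all $g\in G$. Note that $\kappa\le2qm/h^2$ and $1/\kappa\le h^{3/2}/c_D$. Fix an integer $d\ge h^{3/2}/c_D$ and set
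\[
\lambda=\frac1{2\kappa d}\le\frac12,\qquad r=\lceil d/h\rceil .
\]

A \emph{layout} is a sequence $\g=(g_1,\dots,g_d)\in(G\cup\{\bot\})^d$. Column $z$ is \emph{empty} if $g_z=\bot$, and otherwise it \emph{covers} the candidates in $g_zP$. We write $\free(\g)$ for the set of candidates that no column covers. A \emph{patch} is a function $\pi$ from a subset of $H$ to $[r]$. A layout and a patch describe the following instance.

\paragraph{Instance $I(\g,\pi)$:}
\begin{enumerate}
\item For each $z\in[d]$ there is a \emph{hidden column}. It is zero if $g_z=\bot$. Otherwise it has ones exactly at the endpoints of the pairs in $g_zP$.
\item For each $w\in\F_q^D$ and $j\in[r]$ there is a \emph{patch column}. In $W$, its only one is in row $w$. In $U$, it has a one in row $u$ if and only if $(u,w)\notin H$ or $\pi(u,w)=j$.
\end{enumerate}
There are $d+hr\le3d$ columns, and we add zero columns to reach exactly $3d$.

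\begin{lemma}\label{lem:orthogonal}
The orthogonal pairs of $I(\g,\pi)$ are the members of $\free(\g)$ on which $\pi$ is undefined.
\end{lemma}

\begin{proof}
A pair outside $H$ has a witness among the patch columns. A candidate has one there if and only if $\pi$ is defined on it. Since $g_zP$ is an induced matching, hidden column $z$ is a witness for a candidate if and only if it covers that candidate.
\end{proof}

\paragraph{Distribution $\mu$:}
\begin{enumerate}
\item Independently for each $z\in[d]$, let $g_z$ be uniform in $G$ with probability $\lambda$, and $\bot$ otherwise.
\item Choose $\pi:\free(\g)\to[r]$ uniformly at random.
\item Return $x=(\g,\pi)$.
\end{enumerate}
By Lemma~\ref{lem:orthogonal}, every such $x$ describes a \no-instance. We write $\omega(\g)$ for the probability that step 1 produces $\g$.

\section{The planted distribution}

The \yes-instances leave one candidate without a witness.

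\paragraph{Distribution $\nu$:}
\begin{enumerate}
\item Choose $e\in H$ uniformly at random.
\item Sample $\g$ from $\omega$, conditioned on $e\in\free(\g)$.
\item Choose $\pi:\free(\g)\setminus\{e\}\to[r]$ uniformly at random.
\item Return $y=(e,\g,\pi)$.
\end{enumerate}
The instance described by $y$ is $I(\g,\pi)$, and its only orthogonal pair is $e$. Let $X$ and $Y$ be the supports of $\mu$ and $\nu$. The next two procedures move between these sets. They are used only in the analysis.

\paragraph{$\Plant(e,\g,\pi)$, from $Y$ to $X$:}
\begin{enumerate}
\item Choose $z\in[d]$ uniformly at random. Abort if column $z$ is not empty.
\item Set $g_z$ to a uniformly random $g\in G$ with $e\in gP$.
\item Remove the candidates in $gP$ from the domain of $\pi$, and return $(\g,\pi)$.
\end{enumerate}

\paragraph{$\Erase(\g,\pi)$, from $X$ to $Y$:}
\begin{enumerate}
\item Choose $e\in H$ uniformly at random. Abort unless exactly one column $z$ covers $e$.
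\item Set $g_z=\bot$.
\item Extend $\pi$ by independent uniform values to the newly free candidates other than $e$, and return $(e,\g,\pi)$.
\end{enumerate}

For $x\in X$ and $y\in Y$ define
\[
R(x,y)=\mu(x)\Pr[\Erase(x)=y].
\]
The following lemma shows that the two procedures reverse each other.

\begin{lemma}\label{lem:balance}
We have $\sum_{x,y}R(x,y)\ge1/4$. Moreover, $R(x,y)\le\nu(y)\Pr[\Plant(y)=x]$ for all $x,y$.
\end{lemma}

\begin{proof}
The sum is the probability that $\Erase$ does not abort on $x\sim\mu$. The columns cover a fixed candidate independently, each with probability $\lambda\kappa=1/(2d)$. So exactly one of them does with probability $\frac12(1-\frac1{2d})^{d-1}\ge\frac14$.

Now let $x=(\g,\pi)$ and $y=(e,\g',\pi')$ satisfy $R(x,y)>0$. Then $\g'$ arises from $\g$ by emptying one column, and $\pi'$ extends $\pi$. With $F=\free(\g)$ and $F'=\free(\g')$,
\[
R(x,y)=\omega(\g)\,r^{-|F|}\cdot\frac1{|H|}\,r^{-(|F'|-|F|-1)}=\frac{\omega(\g)}{|H|}\,r^{-(|F'|-1)} .
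\]
The layouts differ in a single column, so
\[
\frac{\omega(\g)}{\omega(\g')}=\frac{\lambda}{(1-\lambda)|G|}\le\frac{2\lambda}{|G|}=\frac1{d\,\kappa|G|}=\Pr[\Plant(y)=x].
\]
The last equality holds because $\Plant$ must pick one particular column out of $d$ and one particular group element out of $\kappa|G|$. Finally, the conditioning in the definition of $\nu$ can only increase the probability of $\g'$. Hence $\nu(y)\ge\omega(\g')\,r^{-(|F'|-1)}/|H|$, and the claim follows.
\end{proof}

\section{The near-independence of planted witnesses}
\label{sec:independence}

For a uniformly random $g\in G$, the matching $gP$ touches a given nonzero row with probability $m/(h-1)$, and contains a given candidate with probability $\kappa\approx qm/h^2$. We show that planting raises these probabilities by a factor of at most $2q^2$. For large $D$ this is a small power of $h$.

\begin{lemma}[Near-independence]\label{lem:independence}
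Fix $e\in H$, and let $g$ be uniform among the elements of $G$ with $e\in gP$.
\begin{enumerate}
\item[(a)] A row of $U$ or $W$ that is not an endpoint of $e$ is an endpoint of a pair in $gP$ with probability at most $2qm/h$.
\item[(b)] A candidate $e'\ne e$ lies in $gP$ with probability at most $2q^3m/h^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transitive} we may assume that $e=(\mathbf e_1,\mathbf e_1)$. Let $\gamma$ be a uniformly random block-diagonal matrix $1\oplus\gamma'$ with $\gamma'\in\GL_{D-1}(\F_q)$, independent of $g$. Since $\gamma$ fixes $e$, the product $\gamma g$ has the same distribution as $g$. So it is enough to fix $g$ and prove both bounds for the random matching $\gamma gP$.

Take $(u,w)\in gP\setminus\{e\}$, and split off the first coordinates: $u=(a,\bar u)$ and $w=(b,\bar w)$. Lemma~\ref{lem:sphere}, applied to $e$ and $(u,w)$, gives $a=b\notin\{1,-1\}$. Therefore
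\[
\ip{\bar u}{\bar w}=1-a^2\ne0 .
\]
By Lemma~\ref{lem:transitive}, the image of $(\bar u,\bar w)$ under $\gamma'$ is uniform on a set of $(q^{D-1}-1)q^{D-2}\ge h^2/(2q^3)$ pairs. Each of its two components is uniform on the $q^{D-1}-1\ge h/(2q)$ nonzero vectors. A union bound over the $m-1$ choices of $(u,w)$ gives both claims.
\end{proof}

\section{Lower bound via the adversary method}
\label{sec:adversary}

We use the spectral form of Ambainis's adversary method~\cite{Ambainis02,BSS03}. Let $f$ be a Boolean function, and let $\Gamma$ be a nonzero nonnegative matrix with rows indexed by inputs in $f^{-1}(0)$ and columns indexed by inputs in $f^{-1}(1)$. Obtain $\Gamma_i$ from $\Gamma$ by zeroing the entries whose two inputs agree at position $i$. Then
\begin{equation}\label{eq:adversary}
Q(f)=\Omega\bigl(\|\Gamma\|/\max_i\|\Gamma_i\|\bigr).
\end{equation}

As in~\cite{BS13}, an input may index several rows or several columns. To see this, take nonnegative unit vectors $\alpha,\beta$ with $\alpha^\top\Gamma\beta=\|\Gamma\|$. Let $J$ have one column per \no-input, namely the normalized restriction of $\alpha$ to the rows indexed by that input (or zero, if the restriction vanishes). Define $K$ from $\beta$ in the same way. Then $J^\top\Gamma K$ has no repeated inputs and has norm $\|\Gamma\|$. Also $(J^\top\Gamma K)_i=J^\top\Gamma_iK$ has norm at most $\|\Gamma_i\|$.

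\begin{theorem}[Long vectors]\label{thm:block}
Let $D\ge3$, let $q$ be a sufficiently large prime, let $h=q^D$, and let $d\ge h^{3/2}/c_D$. Then $Q(\OV_{h,3d})=\Omega(h\sqrt d/q^2)$.
\end{theorem}

We apply \eqref{eq:adversary} to the matrix
\[
\Gamma[x,y]=\frac{R(x,y)}{\sqrt{\mu(x)\nu(y)}},\qquad x\in X,\ y\in Y .
\]
For a set $\mathcal E\subseteq X\times Y$, let $\Gamma_{\mathcal E}$ keep only the entries in $\mathcal E$, and put
\[
a(\mathcal E)=\max_{x}\Pr[(x,\Erase(x))\in\mathcal E],\qquad
b(\mathcal E)=\max_{y}\Pr[(\Plant(y),y)\in\mathcal E].
\]
The next lemma is the usual product bound for such a relation (cf.~\cite{Aaronson06}).

\begin{lemma}\label{lem:norms}
We have $\|\Gamma\|\ge1/4$, and $\|\Gamma_{\mathcal E}\|\le\sqrt{a(\mathcal E)\,b(\mathcal E)}$ for every $\mathcal E$.
\end{lemma}

\begin{proof}
The unit vectors $\sqrt\mu$ and $\sqrt\nu$ give $\|\Gamma\|\ge\sum_{x,y}R(x,y)\ge1/4$, by Lemma~\ref{lem:balance}. For any unit vectors $\alpha,\beta$, the Cauchy--Schwarz inequality gives
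\[
|\alpha^\top\Gamma_{\mathcal E}\beta|
\le\Bigl(\sum_{(x,y)\in\mathcal E}\frac{R(x,y)}{\mu(x)}\,\alpha_x^2\Bigr)^{1/2}
\Bigl(\sum_{(x,y)\in\mathcal E}\frac{R(x,y)}{\nu(y)}\,\beta_y^2\Bigr)^{1/2}.
\]
The first sum is at most $a(\mathcal E)$ by the definition of $R$. The second is at most $b(\mathcal E)$ by Lemma~\ref{lem:balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Fix an entry $i$ of $U$ or $W$. Consider the pairs $x=(\g,\pi)$, $y=(e,\g',\pi')$ with $R(x,y)>0$ whose instances differ at $i$. We split these pairs into sets $\mathcal E$ and bound $a(\mathcal E)b(\mathcal E)$ for each, using $|H|\ge h^2/(2q)$, $\kappa\le2qm/h^2$ and $m^2\le h$.

Suppose first that $i$ lies in row $v$ and hidden column $z$. Then $z$ must be the column that is emptied, and $v$ must be an endpoint of a pair in $g_zP$.

\paragraph{Case 1a: $v$ is an endpoint of $e$.}
Given $x$, at most one pair of $g_zP$ has endpoint $v$, and $\Erase$ must choose it. So $a\le1/|H|$. Given $y$, $\Plant$ must choose column $z$, so $b\le1/d$. Hence
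\[
ab\le\frac{2q}{h^2d}.
\]

\paragraph{Case 1b: $v$ is not an endpoint of $e$.}
Given $x$, $\Erase$ must choose one of the $m$ pairs of $g_zP$, so $a\le\kappa$. Given $y$, $\Plant$ must choose column $z$ and then a matching that touches $v$. By Lemma~\ref{lem:independence}(a), $b\le2qm/(hd)$. Hence
\[
ab\le\frac{4q^2m^2}{h^3d}\le\frac{4q^2}{h^2d}.
\]

\paragraph{Case 2: $i$ lies in a patch column $(w,j)$.}
The entry is constant unless it lies in a row $u$ of $U$ with $e'=(u,w)\in H$. As $\pi'$ extends $\pi$, the instances differ only if $e'$ is a newly free candidate, $e'\ne e$, and $\pi'(e')=j$.

Given $x$, this requires that $e'$ is covered by exactly one column. $\Erase$ must choose one of the $m$ pairs of that column and then give $e'$ the value $j$. So $a\le\kappa/r$. Given $y$, $\Plant$ must choose a matching that contains $e'$. By Lemma~\ref{lem:independence}(b), $b\le2q^3m/h^2$. Since $r\ge d/h$,
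\[
ab\le\frac{4q^4m^2}{h^4r}\le\frac{4q^4}{h^2d}.
\]

\medskip
The added zero columns never differ. So each $\Gamma_i$ is a sum of at most two matrices $\Gamma_{\mathcal E}$ from these cases, and Lemma~\ref{lem:norms} gives $\|\Gamma_i\|\le4q^2/(h\sqrt d)$. Together with $\|\Gamma\|\ge1/4$ and \eqref{eq:adversary}, this proves the theorem.
\end{proof}

\section{Combining many instances}

It remains to handle instances with more vectors. We use the composition theorem for quantum query complexity~\cite{HLS07,Reichardt11}: the OR of $k$ copies of a Boolean function $f$, on disjoint inputs, has complexity $\Omega(\sqrt k\,Q(f))$.

\begin{theorem}[Main theorem]\label{thm:main}
For every $\varepsilon>0$ there are $c,t_0>0$ with the following property. If $d\ge4\lceil\log_2n\rceil$ and $t=\min\{n,d^{2/3}\}\ge t_0$, then
\[
Q(\OV_{n,d})\ge c\,\sqrt{nd}\cdot t^{1/2-\varepsilon}.
\]
\end{theorem}

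\begin{proof}
Let $D=\max\{3,\lceil2/\varepsilon\rceil\}$, $d_0=\lfloor d/6\rfloor$ and $\tau=\min\{n,(c_Dd_0)^{2/3}\}$. Implicit constants below may depend on $D$. By Bertrand's postulate there is a prime $q$ such that $h=q^D$ lies between $2^{-D}\tau$ and $\tau$. Then $h=\Theta(t)$, $h\le n$ and $d_0\ge h^{3/2}/c_D$. If $t_0$ is large enough, Theorem~\ref{thm:block} gives
\[
Q(\OV_{h,3d_0})=\Omega\bigl(h^{1-2/D}\sqrt d\bigr).
\]

Take $k=\lfloor n/h\rfloor$ instances of $\OV_{h,3d_0}$ and stack their rows. Give the instances distinct names $\sigma\in\{0,1\}^{\lceil\log_2n\rceil}$, and write $\bar\sigma$ for the bitwise complement of $\sigma$. In instance $\sigma$, append $(\sigma,\bar\sigma)$ to each row of $U$ and $(\bar\sigma,\sigma)$ to each row of $W$. Two appended strings have a common one if and only if the names differ. Hence the stacked instance has an orthogonal pair if and only if one of the $k$ instances does.

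The stacked instance has $kh\le n$ rows in each matrix and $3d_0+2\lceil\log_2n\rceil\le d$ columns. Repeating rows and adding zero columns turns it into an instance of $\OV_{n,d}$ with the same answer. Each of its entries is a constant or an entry of one of the $k$ instances. Since $k\ge n/(2h)$, the composition theorem gives
\[
Q(\OV_{n,d})=\Omega\bigl(\sqrt{n/h}\cdot h^{1-2/D}\sqrt d\bigr)=\Omega\bigl(\sqrt{nd}\cdot t^{1/2-\varepsilon}\bigr).\qedhere
\]
\end{proof}

\begin{corollary}
For every fixed $\varepsilon>0$ the following hold.
\begin{enumerate}
\item BMPV for $n\times n$ matrices and $\OV_{n,n}$ both require $\Omega(n^{4/3-\varepsilon})$ quantum queries.
\item For $d\ge n^{3/2}$, BMPV with inner dimension $d$ and $\OV_{n,d}$ both have quantum query complexity between $\Omega(n^{1-\varepsilon}\sqrt d)$ and $O(n\sqrt d)$.
\item Deciding whether an $n$-vertex graph has diameter two or three requires $\Omega(n^{4/3-\varepsilon})$ quantum queries to its adjacency matrix.
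\end{enumerate}
\end{corollary}

\begin{proof}
There is no orthogonal pair if and only if the Boolean product $UW^\top$ is the all-ones matrix. The lower bounds in the first two items are therefore Theorem~\ref{thm:main} with $t=n^{2/3}$ and $t=n$. The upper bound is nested Grover search.

For the last item we use the reduction of Roditty and Vassilevska Williams~\cite{RV13}. Given an instance of $\OV_{k,k}$ with $k=\lfloor(n-2)/3\rfloor$, create a vertex for each row of $U$, each row of $W$ and each column. Join each row to the columns in which it has a one. Add zero columns until there are $n-2$ vertices. Then add two adjacent vertices, one joined to all columns and all rows of $U$, the other to all columns and all rows of $W$.

A row of $U$ and a row of $W$ are now at distance two if they have a witness, and at distance three otherwise. All other distances are at most two. Each entry of the adjacency matrix is a constant or an entry of $U$ or $W$, so the first item applies.
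\end{proof}

\end{document}
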